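# Intermittent chimeras without frustration: an existence proof for globally coupled Lorenz oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intermittent chimeras have been found numerically in rings of $z$-coupled Lorenz oscillators. They were attributed to frustration between neighbours and were not seen under global coupling. We prove that they exist in every sufficiently large globally coupled network, for an open set of parameters. This set accumulates at the classical Lorenz values and comes arbitrarily close to the Hopf boundary. A single noiseless trajectory alternates forever between chimera episodes and laminar phases, and its sequence of coherent groups can be prescribed. For every connected network we also derive the law of the collective laminar phases: a power law with density exponent $-2$ and an explicit exponential cutoff.

## I. Introduction

The Lorenz equations [1],
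$$\dot x=\rho(y-x),\qquad \dot y=\gamma x-y-xz,\qquad \dot z=xy-\beta z, \tag{1}$$
have a saddle at the origin $O$ and two further equilibria $C_\pm$ when $\gamma>1$. We assume $\rho>\beta+1$ throughout. The points $C_\pm$ then lose stability at
$$\gamma_H=\frac{\rho(\rho+\beta+3)}{\rho-\beta-1}$$
in a Hopf bifurcation whose cubic coefficient is positive [2].

Near $\gamma_H$, coupling through $z$ induces multistability and chimera states [3]. Khatun, Saeed, Punetha and Jafri [4] simulated rings at $(\rho,\beta,\gamma)=(10,8/3,24.76)$. They saw oscillators switch between synchrony, anti-synchrony and desynchrony, with locking times that fitted a power law. They saw no switching under global coupling, and concluded that it is caused by frustration between unlike neighbours.

Switching chimeras are known from simulations and experiments on other systems [5], and Bick constructed heteroclinic cycles between chimeras in populations of phase oscillators [6]. We know of no existence proof for Lorenz networks. Two earlier ideas enter ours. A symmetry of the individual oscillator creates invariant subspaces that carry robust cycles [7], and single oscillators can migrate between large clusters along heteroclinic orbits [8].

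Our main result, Theorem 2, constructs trajectories of the globally coupled network that switch forever through prescribed coherent groups. Frustration is therefore not necessary for such motion. The theorem rests on three conditions on a single oscillator, which Theorem 3 proves on an open parameter set. We have not verified them at the particular values simulated in Ref. [4].

Section II treats laminar phases on arbitrary networks, including those of Ref. [4]. Section III constructs the intermittent chimeras, Sec. IV verifies the conditions, and Sec. V is a summary.

## II. Laminar phases on a network

Let $\mathcal L$ be the Laplacian of a connected undirected weighted graph, with eigenvalues $0=\ell_1<\ell_2\le\dots\le\ell_N$. Each oscillator $u_i=(x_i,y_i,z_i)$ obeys the first two equations of (1) and
$$\dot z_i=x_iy_i-\beta z_i-\varepsilon(\mathcal Lz)_i,\qquad \varepsilon>0. \tag{2}$$
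The reflection $R(x,y,z)=(-x,-y,z)$ can be applied to each oscillator separately. The distance
$$D_{ij}=\min\{|u_i-u_j|,\ |u_i-Ru_j|\}$$
vanishes for synchronized and anti-synchronized pairs.

There are $2^N$ *cluster equilibria*, with each oscillator at $C_+$ or $C_-$. Put $\lambda=\rho+1$. At a cluster equilibrium the $k$th Laplacian mode has characteristic polynomial
$$r(r+\lambda)(r+\beta+\varepsilon\ell_k)+\beta(\gamma-1)(r+2\rho). \tag{3}$$
The mode is stable exactly when
$$(\lambda+\beta+\varepsilon\ell_k)\,[\beta(\rho+\gamma)+\lambda\varepsilon\ell_k]>2\rho\beta(\gamma-1). \tag{4}$$
Let $\mu$ be the real part of the complex roots for $k=1$.

A *laminar phase* is a stay in a small fixed ball around a cluster equilibrium. Let $\tau$ be its duration when the initial state has a continuous density that is positive at the equilibrium and supported sufficiently near it.

**Theorem 1.** (a) There is $K>0$ such that, as $t\to\infty$ and $\gamma\downarrow\gamma_H$ at arbitrary relative rates,
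$$\operatorname{Prob}(\tau>t)\sim\frac{K\mu}{e^{2\mu t}-1}. \tag{5}$$
At $\gamma=\gamma_H$ the right side means $K/(2t)$.

(b) If $\gamma>\gamma_H$ and no mode is marginal, then $\operatorname{Prob}(\tau>t)$ lies between two positive multiples of $e^{-\Lambda t}$. Here $\Lambda$ is the sum of the positive real parts of the roots of (3), over all $k$.

*Proof.* (a) At $\gamma_H$ the two sides of (4) are equal for $k=1$, and (4) holds for all $k>1$. The centre manifold is therefore that of one oscillator. Extend its complex normal-form coordinate $A$ so that it is constant on strong stable fibres [9]. Then $I=|A|^2$ satisfies
$$\frac{d}{dt}\frac1I=-\frac{2\mu}{I}-2a\,[1+O(|A|)],\qquad a>0.$$
Put $\Phi(t)=(e^{2\mu t}-1)/\mu$. If $|A|$ reaches a small value $\eta$ at time $t_\eta$, integration gives
$$1/I(0)=\eta^{-2}e^{2\mu t_\eta}+a[1+O(\eta)]\Phi(t_\eta).$$
For fixed $\eta$, the difference $\tau-t_\eta$ is bounded. In the stated limit, $e^{2\mu t}/\Phi(t)\to0$ and $\Phi(t+O(1))/\Phi(t)\to1$. Hence the event $\tau>t$ lies between the two events
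$$I(0)<\frac{1\pm O(\eta)}{a\Phi(t)}.$$
The density of $A(0)$ is continuous, with limiting value $m_0>0$ at zero. Letting $\eta\to0$ gives (5) with $K=\pi m_0/a$.

(b) Slice the initial data into discs parallel to the unstable subspace. By the inclination lemma [10], the part of a disc that survives until time $t$ has an image of volume comparable to one. The Jacobian of this map is $e^{\Lambda t+O(1)}$, because the distance to the equilibrium and the tilt of the disc have bounded time integrals. Integrating over the discs proves the claim. ∎

Equation (5) is the type-II law of Pomeau and Manneville [11], carried here by the collective mode. It corresponds to a density proportional to $t^{-2}$ for $1\ll t\ll1/\mu$, whatever the graph.

At $(10,8/3,24.76)$, condition (4) holds for all $k>1$ once $\varepsilon\ell_2\ge0.0017$. Then $\Lambda=2\mu\approx1.4\times10^{-3}$, so a power law for these phases must be cut off at about 700 time units.

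## III. Intermittency in a network of globally coupled oscillators

We now take
$$\dot z_i=x_iy_i-bz_i+\varepsilon Z,\qquad Z=\frac1N\sum_jz_j,\qquad b=\beta+\varepsilon, \tag{6}$$
with $\gamma>\gamma_H$. This is the global coupling of Ref. [4], up to a factor $N/(N-1)$ in $\varepsilon$. Let $J(u)$ denote the Jacobian of (1) with $\beta$ replaced by $b$.

### A. Conditions and main theorem

The state $x_i=y_i=0$ is invariant, and we call such an oscillator *silent*. There are equilibria in which a fraction $\varphi$ of the oscillators is *active*, with $x=y=\pm\sqrt{X_\varphi}$ and $z=\gamma-1$, while the rest are silent at $z=z_\varphi$. Here
$$X_\varphi=\frac{b\beta(\gamma-1)}{\beta+\varepsilon\varphi},\qquad z_\varphi=\frac{\varepsilon\varphi(\gamma-1)}{\beta+\varepsilon\varphi}.$$
In the constant mean field of this state, and after a shift of $z$ by $z_\varphi$, one oscillator obeys the Lorenz system $L_\varphi$ with parameters $(\rho,b,\gamma-z_\varphi)$. The first two conditions are as follows.

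**(C1)** System (1) has an orbit $u_*$ from $C_+$ to $O$. Arbitrarily close to it, $W^u(C_+)$ contains orbits that leave $O$ along each of the two separatrices.

**(C2)** For every $\varphi\in[0,1]$, the nonzero equilibria of $L_\varphi$ are sinks with eigenvalues $-\kappa\pm i\Omega$ and $-\kappa'$, where $0<\kappa<\kappa'$ and $\Omega>0$. Each separatrix of the origin converges to one of these sinks, and not along its strong stable manifold.

If each group moves as a unit, the state is $w=(u_{\rm active},z_{\rm silent})\in\mathbb R^4$. Write its equation as $\dot w=f_\varphi(w)$, with equilibrium $w_\varphi$. The characteristic polynomial there is
$$Q_\varphi(r)=r(r+\lambda)(r+\beta)(r+b)+(r+2\rho)\,[X_\varphi r+b\beta(\gamma-1)]. \tag{7}$$

**Lemma 1.** Under (C2) there is $\varphi_*\in(0,1)$ such that $Q_\varphi$ is stable for $\varphi<\varphi_*$ and has two unstable and two stable roots for $\varphi>\varphi_*$. At $\varphi_*$ a pair $\pm i\omega_*$ crosses the imaginary axis with nonzero speed.

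*Proof.* Write $Q_\varphi=r^4+a_1r^3+a_2r^2+a_3r+a_4$. All coefficients are positive, and only $a_2,a_3$ depend on $X_\varphi$, affinely. The Hurwitz determinant
$$h=a_1a_2a_3-a_3^2-a_1^2a_4=\prod_{i<j}(r_i+r_j)$$
is therefore at most quadratic in $X_\varphi$. It is positive exactly when $Q_\varphi$ is stable, and zero exactly when there is an imaginary pair.

Now $Q_0$ is $(r+\beta)$ times the polynomial of the sink of $L_0$, and $Q_1$ is $(r+b)$ times (3) with $k=1$. So $h$ has opposite signs at the two ends and exactly one zero between them, which is simple. At that zero the remaining factor $r^2+a_1r+a_4/\omega_*^2$ is stable. ∎

Let $\zeta(t)$ be the $z$ coordinate of the separatrix of $L_{\varphi_*}$. Let $\Pi$ be the plane of solutions of $\dot d=J(u_*(t))d$ that are $O(e^{\kappa|t|})$ as $t\to-\infty$, with $\kappa$ taken at $\varphi=1$. The last condition excludes two degeneracies.

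**(C3)** $\Gamma=\int_{-\infty}^{\infty}\dot\zeta(t)e^{-i\omega_*t}dt\ne0$, and $\Pi$ contains a solution that is unbounded as $t\to+\infty$.

Given $c>0$, we call a trajectory an *$(S,\Delta)$-chimera* on a time interval if

- $D_{ij}<\Delta$ throughout the interval for all $i,j\in S$, and
- every other pair has $D_{ij}>c$ at some time in the interval.

Thus $S$ is coherent, and no oscillator outside $S$ stays locked to any other.

**Theorem 2.** Assume (C1)–(C3). There are $c>0$ and $N_0$ such that the following holds for every $N\ge N_0$.

Choose any sets of oscillators $S_1,S_2,\dots$ with $2\le|S_n|<N$, avoiding only the two sizes $\lfloor N\varphi_*\rfloor$ and $\lfloor N\varphi_*\rfloor+1$. For each $n$, mark two members of $S_n$, assign a sign to each of the other $N-2$ oscillators, and choose $\Delta_n>0$.

Then (6) has a trajectory with successive disjoint time intervals $I_1,I_1',I_2,I_2',\dots$, where $I_n$ and $I_n'$ are longer than $1/\Delta_n$, such that:

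1. on $I_n$ the trajectory is an $(S_n,\Delta_n)$-chimera;
2. on $I_n'$ every oscillator is within $\Delta_n$ of $C_+$ or $C_-$, and each unmarked oscillator has its assigned sign.

Every finite part of this itinerary is followed by a nonempty open set of initial states.

We first connect the origin to the cluster equilibria. We then show that a trajectory can return to the origin with enough freedom left to repeat the process.

### B. From the origin to a cluster equilibrium

Let $E_k$ be the equilibrium in which oscillators $1,\dots,k$ are active with positive sign and the rest are silent. Other orders and signs follow by symmetry.

Differences between active oscillators decay by (C2), and each silent oscillator contributes one unstable direction. The unstable dimension of $E_k$ is therefore $N-k$ for $k<N\varphi_*$ and $N-k+2$ for $k>N\varphi_*$. Put $k_0=\lfloor N\varphi_*\rfloor-1$.

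**Lemma 2.** For large $N$ there are transverse heteroclinic orbits
$$E_0\to E_1\to\dots\to E_{k_0}\to E_{k_0+3}\to E_{k_0+4}\to\dots\to E_N. \tag{8}$$
The unstable dimension drops by one at each arrow. As $N\to\infty$, uniformly along the chain, the newly activated oscillators follow a separatrix of $L_{k/N}$, while the others stay within $o(1)$ of their equilibrium values.

*Proof.* Give weight $\varphi$ to the active group and weight $\nu$ to each of $m$ newcomers, where $m=1$ or $3$. We treat $\varphi$ and $\nu$ as continuous parameters; the network has $\varphi=k/N$ and $\nu=1/N$. The two groups obey
$$\dot w=f_\varphi(w)+\nu\varepsilon\,\mathbf e\sum_{j=1}^m(z_j-z_{\rm silent}),\qquad \mathbf e=(0,0,1,1)^T. \tag{9}$$
Let $E^-$ and $E^+$ be the equilibria with the newcomers silent and active, respectively. At $\nu=0$ they are joined by orbits on which $w=w_\varphi$ and the newcomers follow the separatrix with arbitrary delays $t_j$.

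*Away from $\varphi_*$.* Take $m=1$. At $\nu=0$ the $w$ equation is autonomous, $w_\varphi$ is hyperbolic, and the newcomer ends at a sink. The connection is therefore transverse. It persists for small $\nu$, uniformly in $\varphi$ outside any neighbourhood of $\varphi_*$.

*Near $\varphi_*$.* The equilibria $E^\pm$ have centre manifolds with normal-form coordinates $A^\pm$, in which
$$\frac{d}{dt}|A^\pm|^2=|A^\pm|^2\,[2\mu^\pm+O(|A^\pm|^2)]. \tag{10}$$
By Lemma 1 and the choice of $k_0$, we have $|\mu^\pm|\ge c_1\nu$ at these equilibria of (8), with $c_1>0$.

Start on the strong unstable fibre over $A^-$, flow for a fixed time, and project along the strong stable fibres of $E^+$ [9]. This defines a $C^2$ map $A^+(A^-,t_j;\varphi,\nu)$. At $\nu=0$ and $A^-=0$ the map vanishes, and $\partial A^+/\partial A^-$ is invertible because (9) is then autonomous. There are three cases.

(i) *Both $\mu^\pm$ are negative.* Take $A^-=0$. Then $A^+=O(\nu)$, and (10) gives convergence to $E^+$, which is a sink of the reduced system.

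(ii) *Both are positive.* The implicit function theorem solves $A^+=0$ with $A^-=O(\nu)$. By (10) this point lies in $W^u(E^-)$. The intersection is transverse.

(iii) *$\mu^-<0<\mu^+$.* Here $m=3$, and we must solve $A^+=0$ with $A^-=0$.

Let $\xi$ be a left eigenvector of $Df_{\varphi_*}$ for $i\omega_*$. The matrix $Df_{\varphi_*}$ is the stable matrix $\operatorname{diag}(J,-b)$ plus a term whose range is spanned by $\mathbf e$. Hence $\xi\mathbf e\neq0$. At $(\varphi,\nu)=(\varphi_*,0)$ the variation $g=\xi\,\partial_\nu w$ solves
$$\dot g=i\omega_*g+\varepsilon(\xi\mathbf e)\sum_j\zeta(t-t_j),\qquad g(-\infty)=0.$$
Integration by parts gives, as $t\to+\infty$,
$$g(t)=\text{const}+\frac{\varepsilon(\xi\mathbf e)\Gamma}{i\omega_*}\,e^{i\omega_*t}\sum_je^{-i\omega_*t_j}+o(1).$$
The constant is the displacement of $E^+$. Thus, as $(\varphi,\nu)\to(\varphi_*,0)$, the function $A^+/\nu$ converges in $C^1$ to a nonzero multiple of $\sum_je^{-i\omega_*t_j}$. With $t_1=0$, this sum has a nondegenerate zero at $\omega_*(t_2,t_3)=(2\pi/3,4\pi/3)$. The zero persists and gives a transverse connection.

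*Transversality in the full space.* The remaining variational equations decouple from the reduced system. They describe differences within the active group, $z$ differences within the silent group, and the $(x,y)$ planes of the silent oscillators. Each stays uniformly close to a constant hyperbolic system for all time. Its stable and unstable subspaces are therefore complementary. ∎

### C. The return

The orbit $u_*$ closes (8) into a cycle. This alone does not produce switching, because the oscillators synchronize near $E_N$ and return to the origin together. The order in which they leave again depends on their tiny residual differences. These differences spiral as they decay, so we can steer them through the waiting times along (8).

**Lemma 3.** Let $N$ be large. Suppose an open set $\mathcal U$ contains a point that converges to $E_0$, $E_1$ or $E_2$. Then $\mathcal U$ contains a point whose orbit

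- follows (8) from $E_2$ to $E_N$ as closely as desired, with all waiting times as long as desired, and
- then converges to an equilibrium at which all oscillators, except possibly $k_0+2$ and $k_0+3$, are silent.

*Proof.* By Lemma 2 and the inclination lemma [10], we may assume that the given point converges to $E_2$.

Relabel the equilibria of (8) from $E_2$ onward as $F_1,\dots,F_M$, where $M=N-3$. Put $d_1=u_2-u_1$. For $i>1$ put $d_i=u_j-u_1$, where $j$ is the lowest-numbered newcomer on $F_{i-1}\to F_i$. These differences involve all oscillators except $k_0+2$ and $k_0+3$. We call those two *free* and the others *controlled*.

*Step 1: the differences spiral.* The vector field is quadratic and all oscillators feel the same $Z$. Hence $d=u_j-u_1$ satisfies exactly
$$\dot d=J\big(\tfrac12(u_j+u_1)\big)\,d. \tag{11}$$
At the sink of $L_\varphi$ use eigencoordinates $(\alpha,\alpha')\in\mathbb C\times\mathbb R$, continuous in $\varphi$. Since $\kappa<\kappa'$, the cone $|\alpha'|<|\alpha|$ is invariant while both oscillators are near the sink, and it is mapped into $|\alpha'|<|\alpha|/2$ in bounded time. For large $N$, a difference in this cone therefore stays in it along the rest of the chain. By (C2), each $d_i$ with $i>1$ enters the cone on its own connection.

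We can arrange the same for $d_1$. On $W^s_{\rm loc}(E_2)$ the coefficients of (11) converge exponentially, so $\lim_{t\to\infty}e^{(\kappa-i\Omega)t}\alpha(t)$ is a smooth function of the initial point. Its differential at $E_2$ is $\alpha$, so it is a submersion there. An arbitrarily small move within $\mathcal U\cap W^s(E_2)$ makes the limit nonzero, and then $d_1$ enters the cone.

*Step 2: waiting times as coordinates.* In a late forward image of $\mathcal U$, take a disc $\mathcal D_0$ of dimension $N-2$ through the chosen orbit, transverse to $W^s(F_1)$. For $1\le i<M$, take a small cross-section $\mathcal D_i$ of the flow in $W^u(F_i)$, late on the connection to $F_{i+1}$. By Lemma 2 it is transverse to $W^s(F_{i+1})$ and has complementary dimension.

The surface $W^u(F_M)$ is the synchronous copy of $W^u(C_+)$. By (C1) it contains an arbitrarily short arc $\mathcal D_M$ near $u_*$ whose ends leave the origin on opposite sides. Place this arc close to $F_M$ and parametrize it by $\psi\in[-1,1]$.

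For large $\tau_i$, the inclination lemma shows that the time-$\tau_i$ image of any disc $C^1$-close to $\mathcal D_{i-1}$ contains a $C^1$-small graph over $\mathcal D_i$. The graph depends continuously on the disc and on $\tau_i$. Applying this $M$ times gives a continuous family of orbits from $\mathcal U$, parametrized by $(\tau_1,\dots,\tau_M,\psi)$.

Each such orbit is near $\mathcal D_i$ at time $T_i=\tau_1+\dots+\tau_i$, and near the point $\psi$ at time $T_M$. It approaches the chain as $\min\tau_i\to\infty$.

*Step 3: the angles.* Take all $\tau_i\in[L/2,2L]$ with $L$ large. Let $\theta_i$ be the argument of the $\alpha$ component of $d_i$ at time $T_M$, followed continuously from time $T_{i-1}$, with $T_0=0$. The angular velocity is bounded in the cone, and near $F_l$ it approaches the local frequency $\Omega_l$. Thus
$$\theta_i=\Theta_i+o(L),\qquad \Theta_i=\sum_{l\ge i}\Omega_l\tau_l. \tag{12}$$
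The map from the $\tau_i$ to the $\Theta_i$ is triangular and invertible. Restrict the $\Theta_i$ to a cube of side $c_2L$ centred at the image of $(L,\dots,L)$, with $c_2>0$ small. Together with $\psi\in[-1,1]$ this defines a box $\mathcal B$ of dimension $N-2$.

At the origin, split $d=(d^u,d^s)$ along the eigenspaces of $J(O)$, and call $\pm d^u>|d^s|$ the *escape cones*. Define escape cones for $(x_1,y_1)$ in the same way.

If the arc is short and $L$ is large, the direction of $d_i(T_M)$ is close to $\Pi$. Indeed, any limit of these directions gives a solution along $u_*$ that lies in the closed cone of Step 1 at all earlier times.

By (C3), the coefficient of the growing mode on $\Pi$ is a positive multiple of $|\alpha|\sin(\arg\alpha-\theta^0)$, for some $\theta^0$. Choose $\theta_i^0\equiv\theta^0\pmod{2\pi}$ nearest to the central value of $\Theta_i$.

Given $\eta_0>0$, choose $T$ large, then the arc short, then $L$ large. At time $T'=T_M+T$ all oscillators are then within $\eta_0$ of the origin, and
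$$\pm(\theta_i-\theta_i^0)\in[\pi/4,\pi/2]\ \Longrightarrow\ d_i(T')\text{ lies in the }\pm\text{ escape cone}. \tag{13}$$

*Step 4: shooting.* From time $T'$ on, modify the equations of the controlled oscillators. Replace $xz$ and $xy$ by $\chi(x)\chi(z)$ and $\chi(x)\chi(y)$, where $\chi$ clips its argument to $[-\eta,\eta]$ and $\eta_0\ll\eta\ll1$. Both constants are independent of $N$.

Each $d_i$, and also $(x_1,y_1)$, now obeys its linear saddle equation up to a relative error $O(\eta)$. So the escape cones are forward invariant, and a vector that enters neither of them decays exponentially.

Let $\mathcal G_0^\pm\subset\mathcal B$ be the sets on which $(x_1,y_1)$ enters the $\pm$ cone. For $i\ge1$ let
$$\mathcal G_i^\pm=\{\pm(\theta_i-\theta_i^0)>\pi/4\}\ \cup\ \{|\theta_i-\theta_i^0|<\pi/2\text{ and }d_i\text{ enters the }\pm\text{ cone}\}.$$
For each $i$ the two sets are open. They are disjoint by cone invariance and (13). They contain opposite faces of $\mathcal B$, by (12) and the choice of the arc.

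Apply the Poincaré–Miranda theorem to the functions
$$\operatorname{dist}(\cdot,\mathcal B\setminus\mathcal G_i^+)-\operatorname{dist}(\cdot,\mathcal B\setminus\mathcal G_i^-),\qquad 0\le i\le M.$$
It gives a point outside all the sets $\mathcal G_i^\pm$. At that point no vector enters an escape cone. Every controlled oscillator therefore satisfies $|(x_j,y_j)|\le C\eta_0e^{-c_3(t-T')}$, with $C$ and $c_3>0$ independent of $N$.

*Step 5: the clipping is never used.* While $Z$ is small, each free oscillator is a weakly forced copy of $L_0$ that starts near the origin. By (C2), either it stays there and its $(x,y)$ decays, or it follows a separatrix and is trapped near a sink. In both cases it is bounded independently of $N$.

The mean field obeys $\dot Z=-\beta Z$ plus the mean of the quadratic sources, so $|Z|\le C(\eta_0+1/N)$. For small $\eta_0$ and large $N$, the assumed smallness of $Z$ thus persists for all time. The controlled $z_j$ obey a bound of the same form, which is below $\eta$. Hence the orbit solves the original equations.

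Its limit set lies in the reduced system (9), with $\varphi=0$ and at most two newcomers. It is contained in a small neighbourhood of a sink of that system, whose basin has a size uniform in $N$. So the orbit converges to that equilibrium. ∎

### D. Proof of Theorem 2

Call an open set *ready for a pair* if it contains a point converging to an equilibrium at which all oscillators outside that pair are silent. Any neighbourhood of $E_0$ is ready for every pair.

By symmetry, Lemma 3 applies with any order and any signs of the other $N-2$ oscillators. It yields a point all of whose neighbourhoods are ready for a new pair. The new pair can be any pair disjoint from the old one, so two applications lead from any pair to any other.

Suppose $\mathcal U_{n-1}$ is ready for the marked pair of $S_n$. Apply Lemma 3, starting later than all intervals already chosen. Use the assigned signs and an order that lists $S_n$ first. By the restriction on $|S_n|$, the chain contains the equilibrium whose active set is $S_n$. Let $I_n$ run from the stay at that equilibrium to the arrival near $E_N$, and let $I_n'$ lie within the stay near $E_N$.

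On this part of the chain, $D_{ij}=0$ within $S_n$. Any other pair either passes through a state with one member active and one silent, or belongs to the triple. Members of the triple are separated by their nonzero delays. In both cases $\max D_{ij}$ exceeds a fixed $c>0$.

Properties 1 and 2 therefore hold when the chain is followed closely enough. They persist in a small ball around the initial point. Two further applications of Lemma 3 give a ball $\mathcal U_n$ inside this one that is ready for the next marked pair, with $\overline{\mathcal U_n}\subset\mathcal U_{n-1}$. Any point of the nonempty intersection $\bigcap_n\overline{\mathcal U_n}$ follows the whole itinerary. ∎

The construction also transfers to nonlocal rings with $p$ neighbours on each side, whenever some $N'\ge N_0$ divides both $N$ and $2p+1$. Configurations of spatial period $N'$ obey (6) with $N'$ oscillators and coupling $\varepsilon(2p+1)/(2p)$.

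## IV. Parameters for which the conditions hold

**Theorem 3.** Conditions (C1)–(C3) define an open set of parameters $(\rho,\beta,\gamma,\varepsilon)$. Its closure contains

(a) the point $(10,8/3,28,52/3)$;

(b) the point $(\rho,\beta,\gamma,2\rho-\beta)$, for every $\rho>\beta+1$ and all sufficiently large $\gamma$.

Since $\gamma_H\to\infty$ as $\rho\downarrow\beta+1$, a point in (b) lies within $\rho-\beta-1$ of the Hopf surface. This distance can be arbitrarily small. Part (b) uses no computer assistance.

*Proof.* Condition (C1) says that the analytic function measuring the separation of $W^u(C_+)$ from $W^s(O)$ changes sign. This is an open condition. Conditions (C2) and (C3) are open by continuity and the compactness of $[0,1]$. We first treat (C2) and (C3), and then (C1).

### A. Conditions (C2) and (C3)

Take $\varepsilon=2\rho-\beta$, so that $b=2\rho$. Assume $4\beta(\gamma-1)>\lambda^2$, which holds in (a) and (b).

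In $L_\varphi$ the quantity $q=z-x^2/(2\rho)$ obeys $\dot q=-2\rho q$. The separatrix therefore lies in the surface $q=0$, where
$$\ddot x+\lambda\dot x=\tfrac12(X_\varphi-x^2)x. \tag{14}$$
The energy of (14) decreases from zero, so the separatrix converges to a nonzero equilibrium. The eigenvalues there are $-2\rho$, transverse to $q=0$, and the roots of $r^2+\lambda r+X_\varphi$. These roots are complex because $X_\varphi\ge\beta(\gamma-1)$, and $\kappa=\lambda/2<2\rho$. This proves (C2).

Along $u_*$, the combination $d_z-xd_x/\rho$ likewise decays at rate $2\rho$, and $\Pi$ is the plane on which it vanishes. On $\Pi$,
$$\ddot d_x+\lambda\dot d_x=[\rho(\gamma-1-z)-x^2]\,d_x .$$
The bracket tends to $\rho(\gamma-1)>0$, so there is an unbounded solution.

Finally, with $X_*=X_{\varphi_*}$, Eq. (7) gives
$$\omega_*^2=X_*+\lambda\beta,\qquad(\lambda+\beta)\,\omega_*^2=2\rho\beta(\gamma-1).$$
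So $(\rho,X_*,\beta)$ can serve as parameters. By (14), $\zeta$ depends only on $\rho$ and $X_*$. The Fourier transform of $\dot\zeta$ is analytic, and it is nonzero at frequency zero. For fixed $\rho$ and $X_*$, it follows that $\Gamma$ vanishes only at isolated values of $\beta$. Hence $\Gamma\ne0$ on an open dense set.

### B. Condition (C1)

For (a) we use a published computer-assisted result. At $(10,8/3,28)$, Breden and Lessard validated an orbit from $C_+$ to $O$ as a nondegenerate solution of a boundary value problem. Such a solution is a transverse intersection of $W^u(C_+)$ and $W^s(O)$ [12], which implies (C1).

For (b) we combine the classical large-$\gamma$ averaging [13] with a count of extrema in the style of Ref. [14]. Put
$$B=2\rho-\beta>\lambda,\qquad \delta=[\rho(\gamma-1)]^{-1/2},\qquad p=\delta^2[\rho(\gamma-1-z)+x^2/2].$$
Use $\delta x$ and $t/\delta$ as the new $x$ and $t$. With $Y=x^2/2$, system (1) becomes
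$$\ddot x+\delta\lambda\dot x=(p-Y)x,\qquad \dot p=\delta[\beta(1-p)-BY].$$
For $x>0$ define
$$v=\frac{\dot x}{x},\qquad U=Y-p,\qquad P=2\rho p-\beta,\qquad V=\frac{\dot x^2+U^2}{2}-\frac{P^2}{4\rho B}.$$
Direct differentiation gives
$$\dot v=-U-v^2-\delta\lambda v,\qquad \dot V=\delta\,[-\lambda\dot x^2+(P+BU)^2/B].$$

*Leaving $C_+$.* Let $\varrho=|(\dot x,U,P)|$ and $W=V+\delta v\,[(B+\lambda)U/2+2P]$. Then
$$\dot W/\delta=\tfrac12(B-\lambda)(\dot x^2+U^2)+P^2/B+O(\varrho^3+\delta\varrho^2).$$
This is positive in a punctured ball whose radius is independent of small $\delta$. Every nonconstant orbit of $W^u(C_+)$ therefore leaves the ball, and it has $W>0$ until it does. In particular $\dot x^2+U^2>0$ along the way, and $V\ge-O(\delta)$ at the exit.

*Averaged motion.* For $\delta=0$ the energy $H=(\dot x^2+U^2-p^2)/2$ is conserved, and orbits with $-p^2/2<H<0$ are periodic. On these orbits the derivatives of $v$, $v^3$ and $vU$ have zero mean. This gives $\langle U\rangle=-\langle v^2\rangle$ and $\langle U^2\rangle=\langle\dot x^2\rangle+\langle v^4\rangle$. With a prime denoting the averaged derivative in slow time $\delta t$,
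$$V'=(B-\lambda)\langle\dot x^2\rangle+\langle(P-Bv^2)^2\rangle/B>0. \tag{15}$$
The virial identity $\langle\dot x^2\rangle=2\langle Y^2\rangle-2p\langle Y\rangle$ similarly gives
$$H'=\tfrac23(B-2\lambda)H+\langle Y\rangle G(p),\qquad p'=\beta(1-p)-B\langle Y\rangle, \tag{16}$$
where $G(p)=\tfrac23(2B-\lambda)p-\beta(1-p)$. The function $G$ is increasing and has a zero $p_c\in(0,1)$. Also $\langle Y\rangle\le p$, and $\langle Y\rangle\to0$ as $H\to0$.

Consider an averaged orbit that starts on the boundary of the ball with $V\ge0$. By (16), $p$ stays below $1$ and bounded away from zero. By (15), $\dot x^2+U^2$ stays bounded away from zero. There are two possibilities.

- The orbit remains in $H<0$ forever. Then (15) makes $\langle\dot x^2\rangle$ integrable. Since $H'$ and $p'$ are bounded, $H\to0$, and hence $p\to1$.
- The orbit reaches $H=0$ in finite time. Then $p$ is increasing just before that time. Its final value exceeds $p_c$, since otherwise (16) would give $H'\le C|H|$, which prevents arrival.

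In both cases the orbit approaches $H=0$ with $p>p_c$. By the averaging theorem and compactness, for small $\delta$ all nonconstant orbits of $W^u(C_+)$ enter a thin layer along that part of the boundary.

*The last loops.* In this layer the orbit follows the loop $x=2\sqrt p\,\operatorname{sech}(\sqrt p\,t)$, interrupted by passages near the axis $x=\dot x=0$. Each half-loop changes $p$ by $O(\delta)$ and raises $H$ by $\delta[2\sqrt p\,G(p)+o(1)]$. The error tends to zero with $\delta$ and the thickness of the layer.

During a passage, $(x,\dot x)$ decays and grows exponentially, so its contribution to $H$ is absorbed in that error. Meanwhile $p$ relaxes toward $1$, for a time that is long when the layer is thin. Thus $p$ stays bounded away from $p_c$, and each loop raises $H$ by at least a fixed multiple of $\delta$.

At a positive minimum of $x$ we have $H<0$, so only finitely many further minima occur. Every orbit therefore crosses $x=0$ or converges to $O$. Until then all extrema of $x$ are nondegenerate, because $\dot x^2+U^2>0$.

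*Counting maxima.* Parametrize by $s$ the curve in $W^u_{\rm loc}(C_+)$ on which $x$ has a maximum. Let $n(s)$ count the later maxima before the orbit crosses $x=0$ or converges to $O$. One turn around $C_+$ lowers $n$ by one.

If every orbit converged to $O$ without crossing, $n$ would be locally constant, which is impossible. By analyticity, such connections are then isolated. Between them $n$ is locally constant, so it must differ on the two sides of some connection. This requires nearby orbits on the two sides to leave $O$ along opposite separatrices, which is (C1). ∎

## V. Summary

Globally coupled Lorenz oscillators have trajectories that switch forever between chimera episodes and laminar phases, with prescribed coherent groups. Three effects replace frustration. Silent oscillators stabilize the active ones, the collective Hopf instability returns the network to the origin, and the saddle there magnifies the remaining differences into a new order of activation. On any connected network, the same collective instability determines the laminar law (5).

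The results have the following limits.

- Theorem 3 covers coupling near $2\rho-\beta$, which is much stronger than in Ref. [4], and it does not cover their oscillator parameters. At $\gamma=24.76$, condition (C1) is supported by published numerical continuation [15]. Conditions (C2) and (C3) remain to be checked at their coupling strengths.
- We have not shown that the switching trajectories are typical or attracting, and we bound their waiting times only from below. They can therefore be absent from simulations with random initial states.
- The incoherent oscillators in our construction make staggered large excursions. They do not wander for long on a chaotic attractor.
- Theorem 1 concerns laminar phases of the whole network. It does not cover a locked pair driven by a chaotic neighbour.
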